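\documentclass[aps,floatfix,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fNL}{f_{\rm NL}}
\newcommand{\gNL}{g_{\rm NL}}
\newcommand{\unl}{\underline}

\begin{document}
\title{Funnelled Ekpyrosis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two canonical fields with tilted exponential potentials can generate a red spectrum of isocurvature fluctuations during an ekpyrotic collapse, but only along an unstable ridge which has to be reached with exponential accuracy. We remove this tuning of initial conditions without a kinetic coupling, without dissipation and without changing the linear perturbations. We add a combination of exponentials which is quartic about the ridge and forms a funnel that widens during the collapse. If it widens faster than the tachyonic mode grows, we prove that all homogeneous solutions which start downhill, with bounded energy ratios and with shear below an explicit limit, converge uniformly to a single trajectory as the starting time recedes. The threshold is sharp. Below it there are two stable solutions whose spectra can also be red. For a test field the convergence extends to arbitrarily inhomogeneous data of bounded energy. We also estimate the limits set by quantum fluctuations and give a weakly coupled example.
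\end{abstract}
\maketitle

\paragraph*{\textbf{Introduction}}

A theory of the very early universe has to supply density perturbations with a slightly red spectrum, $n_\zeta=0.965\pm0.004$ \cite{Planck6}, and little local non-Gaussianity, $\fNL=-0.9\pm5.1$ \cite{Planck9}. It should also do so from a broad range of initial states. In ekpyrotic cosmology \cite{KOST} the two requirements pull in opposite directions.

A single field with potential $-V_0e^{-c\sigma}$ and $c^2>6$ drives a stable collapse, $a\propto(-t)^{2/c^2}$, which suppresses anisotropy \cite{Erickson,Beyer}, but its density perturbations are far too blue \cite{Lyth}. With two such fields there is a scaling solution along a ridge of the potential, and fluctuations across the ridge are nearly scale invariant \cite{Finelli,LMTS,BKO1,CS,KW}. Their tilt can be made red by adjusting the curvature of the ridge \cite{BKO2}. Fonseca and Wands \cite{FW} achieved this with pure exponentials, by tilting the two potentials relative to one another in field space.

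The ridge is unstable, as it must be for a wide class of two-field scaling solutions with a scale-invariant spectrum \cite{TW}. To stay on it while the Hubble rate grows by a factor $e^{60}$, the fields have to be aimed with an accuracy of about $e^{-60}$. Ref.~\cite{FW} concluded that a red spectrum needs an earlier phase to prepare this state, and left open how to provide one with exponential potentials.

Two remedies are known. Buchbinder, Khoury and Ovrut \cite{BKO2} give the isocurvature field a positive mass at early times and let it decay into fermions. The mass must become negligible before the observed modes are generated, after which nothing restrains the instability. The second remedy, which has become standard, replaces the ridge by an exponential kinetic coupling, so that the field space is curved \cite{Qiu,Li,FLM,ILS}. The background is then attracted to a curve of solutions, labelled by the frozen value of the second field \cite{LIS}; see Ref.~\cite{IPSG} for numerical studies of the non-linear dynamics. Stable mechanisms with canonical fields have given up the scaling collapse. They include adiabatic ekpyrosis \cite{KS}, whose range of modes is limited by strong coupling \cite{BSZ}, and conformal rolling \cite{Rubakov,OR,HK}.

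In this letter we show that neither a curved field space nor an early mass term is needed. A quartic wall on each side of the ridge, built from exponentials, makes the red-tilted solution of Ref.~\cite{FW} the limit of a very large class of solutions, while leaving its linear perturbations exactly as they were. The proof is global and includes the gravitational back-reaction. To our knowledge this is the first such result for the entropic mechanism with canonical fields. The idea that a suitably rescaled field evolves as if in de Sitter space, which underlies our choice of variables, is taken from Refs.~\cite{Rubakov,HK,Li}.

\paragraph*{\textbf{Funnelling the potentials}}

We set $8\pi G=1$. Let $\sigma$ and $\chi$ be canonical fields along and across the ridge, with $\chi=0$ on it, and define
\be
\tau=-\frac{c\sigma}2,\quad \xi=\frac{c\chi}2,\quad p=\frac2{c^2},\quad q=1-3p>0 .
\ee
We take $V=-E+W$, where
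\be\label{V}
E=V_0e^{2\tau}U,\qquad W=V_0e^{2\tau}z^{-2}F,\qquad z=e^{\beta\tau},
\ee
with $V_0>0$, $\beta>1$ and $U=U_0(\xi)+D(\tau,\xi)$. The three ingredients are as follows.

The \emph{ridge} is the general pair of tilted potentials of Ref.~\cite{FW},
\be
U_0=\frac{b_2e^{-b_1\xi}+b_1e^{b_2\xi}}{b_1+b_2}=1+m\xi^2+O(\xi^3),
\ee
with $b_1,b_2>0$. In terms of the slope vectors $\unl c_1$ and $\unl c_2$ of the two exponentials, $m=b_1b_2/2=p\,(c^2-\unl c_1.\unl c_2)$.

The \emph{funnel} is the new term,
\be
F=\frac{\sinh^4(b\xi)}{2b^4}=\frac{\xi^4}2+O(\xi^6).
\ee
Thus $W$ is a sum of five exponentials of alternating sign. Its overall coefficient has been absorbed by shifting $\sigma$. When $b_1=b_2$, the reflection $\chi\to-\chi$ ensures that the funnel is centred on the ridge.

The \emph{exit terms} are optional,
\be
D=\sum_JD_Je^{\beta_J\tau+d_J\xi},\qquad \beta_J>\beta .
\ee
The sum is finite and the signs and tilts are arbitrary. These terms are negligible at early times and can later bend the trajectory or end the collapse. We take $4b\geq b_1,b_2,|d_J|$, so that the funnel is the steepest term across the ridge.

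For $D=0$ the scaling solution $\xi=0$, $a\propto(-t)^p$, $\tau=-\ln(-t)+{\rm const}$ is exact. A small displacement from it grows as $e^{\lambda\tau}$, where
\be\label{lambda}
\lambda(\lambda+q)=qm,\qquad\lambda>0 .
\ee
The force from the funnel matches the tachyonic force at $|\xi|\sim z$. So $\beta$ is the rate at which the funnel opens, and we will compare it with $\lambda$ through
\be
\gamma=\beta-\lambda .
\ee

We allow a Bianchi I geometry with mean scale factor $a$ and shear energy $\rho_s\propto a^{-6}$. The field equations are
\begin{gather}
(a^3\dot\sigma)^{\cdot}=-a^3V_{,\sigma},\qquad(a^3\dot\chi)^{\cdot}=-a^3V_{,\chi},\nonumber\\
(a^3H)^{\cdot}=a^3V,\qquad 3H^2=K+\tfrac12\dot\chi^2+V+\rho_s,\label{field}
\end{gather}
where $K=\dot\sigma^2/2$. While $\dot\sigma<0$ we can use $\tau$ as time, and a prime denotes $d/d\tau$. We measure every energy relative to $K$,
\be
A=\frac EK,\quad B=\frac WK,\quad r=\xi'^2+B,\quad s=\frac{\rho_s}K,
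\ee
and write $h=-(\ln a)'=2H/(c\dot\sigma)$. Note that $B/A=F/(z^2U)$. The equation for $\sigma$ becomes
\be\label{Gamma}
\Gamma\equiv(\ln|a^3\dot\sigma|)'=A\Big(1+\frac{U_{,\tau}}{2U}\Big)+(\beta-1)B,
\ee
so that $(\ln K)'=2\Gamma+6h$. The remaining equations then read
\begin{gather}
3h^2/p=1+r+s-A,\label{Fr}\\
\xi''+\Gamma\xi'=\frac A{2U}\big(U_{,\xi}-z^{-2}F_{,\xi}\big),\label{xi}\\
h'+\Gamma h=p(A-B),\qquad s'=-2\Gamma s .\label{h}
\end{gather}
Differentiating the definitions of $A$ and $r$ we also find
\begin{gather}
[\ln(A/U)]'=2(1-\Gamma-3h),\label{A}\\
r'=-2\Gamma r-(2\beta-2+6h)B+A\xi'U_{,\xi}/U .\label{r}
\end{gather}
The scaling solution has $h=p$, $A=\Gamma=q$ and $r=s=0$.

\paragraph*{\textbf{Funnelled ekpyrosis}}

Fix any $R>1/q$, however large, and any $0\leq s_0<c^2/6-1$. We call initial data at $\tau=\tau_i$ \emph{admissible} if
\be\label{data}
H<0,\quad\dot\sigma<0,\quad A\geq1/R,\quad r\leq R,\quad s\leq s_0 .
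\ee
The energy in $\chi$ may therefore greatly exceed that in $\sigma$, and the velocity may point almost directly across the ridge. The restrictions on $\dot\sigma$ and on the shear are of the kind needed already for a single field.

We describe a solution by
\be
u=(\alpha,\,v,\,h-p,\,s),\qquad\alpha=\xi/z,\quad v=\alpha'+\gamma\alpha,
\ee
and set
\be
\tau_1=\frac{q\,\tau_i}{q+\beta},\quad\gamma_*=\min\{\gamma,q\},\quad\vartheta=z+\sum_Je^{(\beta_J-\beta)\tau}.
\ee

\medskip\noindent\textbf{Theorem.} \emph{There are constants $\tau_0$ and $C$, depending only on the potential, $R$ and $s_0$, such that for all sufficiently negative $\tau_i$ every admissible solution extends to $\tau_0$ and has the following properties on $\tau_1\leq\tau\leq\tau_0$.}

\emph{(a) It is confined: $|\xi|+|\xi'|+|h-p|+s\leq Cz$.}

\emph{(b) If $\beta>\lambda$, then}
\be\label{main}
|u(\tau)-u_*(\tau)|\leq Ce^{-\gamma_*(\tau-\tau_1)},
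\ee
\emph{where $u_*=O(\vartheta)$ is one solution, independent of the data and of $\tau_i$. For $D=0$ it is the scaling solution, $u_*=0$.}

\emph{If instead $\beta<\lambda$ and $D=0$, no single solution attracts all admissible data.}
\medskip

The right-hand side of (\ref{main}) tends to zero at any fixed $\tau$ as $\tau_i\to-\infty$. Starting earlier thus brings the fields closer to the ridge, which is the opposite of what happens without the funnel. We prove (a) and (b) here and the last statement in the next section.

Throughout, $C$ denotes constants independent of the data, of $\tau_i$ and of $\tau_0$. For $\tau_0$ negative enough, on the region $|\xi|\leq1$, $\tau\leq\tau_0$ we have
\begin{gather}
\tfrac12\leq U\leq C,\qquad|U_{,\xi}|\leq C(|\xi|+z),\nonumber\\
|U_{,\tau}|/U\leq\min\{1,Cz\}.
\end{gather}
Using (\ref{Gamma}) and $F\geq\xi^4/2$ it follows that
\be\label{basic}
A/2\leq\Gamma\leq2A+(\beta-1)r,\qquad\xi^4\leq Cz^2r/A .
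\ee
Since $\Gamma>0$, $\dot\sigma$ keeps its sign and $s$ cannot increase. Also $H$ stays negative because $\dot H\leq0$. Whenever $r$ is bounded, (\ref{Fr}) bounds $A$ and $h$. A solution can therefore be continued as long as $r$ stays bounded and $|\xi|<1$.

\begin{enumerate}
\item{The oscillations lose energy}

Since $3p(1+s_0)<1$, we can choose $r_0>0$ with
\be
\delta\equiv1-\sqrt{3p(1+s_0+r_0)}-(\beta-1)r_0>0 .
\ee
Fix $\Delta$ so that $R/[1+\frac23(\beta-1)\Delta]<r_0/4$, and put $\tau_a=\tau_i+\Delta$. In this step $o(1)$ denotes a quantity which tends to zero as $\tau_i\to-\infty$, uniformly in the data.

Initially $F\leq R^2z^2U\leq Cz^2(1+F)$, so $\xi=o(1)$. Consider the part of $[\tau_i,\tau_a]$ on which $r\leq R+1$ and $|\xi|\leq1$. There the right-hand side of (\ref{A}) is bounded, so $A$ has a uniform positive lower bound. Then (\ref{basic}) gives $\xi=o(1)$, and (\ref{r}) gives
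\be\label{r1}
r'\leq-2(\beta-1)B+o(1).
\ee
Neither assumed bound can be reached, so these estimates hold up to $\tau_a$.

Since $\xi F_{,\xi}/F=4+o(1)$, Eq.~(\ref{xi}) yields the virial identity
\be
(\xi\xi')'=r-3B+o(1).
\ee
As $\xi\xi'=o(1)$, we get $\int B=\frac13\int r+o(1)$ over $[\tau_i,\tau_a]$. By (\ref{r1}), $r$ is non-increasing up to $o(1)$, so $\int r\geq\Delta\,r(\tau_a)-o(1)$. Integrating (\ref{r1}) now gives
\be
r(\tau_a)\big[1+\tfrac23(\beta-1)\Delta\big]\leq R+o(1),
\ee
and hence $r(\tau_a)\leq r_0/2$.

\item{The fields are trapped}

Consider $\tau\geq\tau_a$ for as long as $r\leq r_0$, $|\xi|\leq1$ and $\tau\leq\tau_0$. From (\ref{Fr}), $9h^2\leq3p(1+s_0+r_0)$, so (\ref{A}) and (\ref{basic}) give
\be
[\ln(A/U)]'\geq2(\delta-2A).
\ee
Thus $A/U$ grows whenever $A<\delta/2$, and $A\geq A_0$ for a uniform $A_0>0$. In particular $\Gamma\geq A_0/2$.

Let $y=(r+z^2)^{1/4}$. Then $|\xi'|\leq y^2$, $z^{1/2}\leq y$ and, by (\ref{basic}), $|\xi|\leq Cz^{1/2}y$. Dropping the term in $B$ from (\ref{r}) we obtain $(y^4)'\leq-2\Gamma y^4+Cz^{1/2}y^3$, that is
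\be\label{y}
y'\leq-\tfrac12\Gamma y+Cz^{1/2}.
\ee
With $I(\tau)=\int_{\tau_a}^\tau\Gamma$ this integrates to
\be
y\leq y(\tau_a)e^{-I/2}+Cz^{1/2}.
\ee
For $\tau_0$ negative enough we conclude that $r<r_0$ and $|\xi|<1$ strictly. The solution therefore reaches $\tau_0$, and
\be\label{rb}
r\leq C(e^{-2I}+z^2).
\ee

\item{The geometry relaxes}

Equations (\ref{Gamma}) and (\ref{h}) give $s=s(\tau_a)e^{-2I}$ and
\be
(h-p)'+\Gamma(h-p)=-p\Big(\beta B+\frac{AU_{,\tau}}{2U}\Big).
\ee
The right-hand side is $O(e^{-2I}+z)$. Since $\int e^{-I}\leq2/A_0$, it follows that $h-p=O(e^{-I}+z)$. By (\ref{Fr}) and (\ref{Gamma}) the same bound holds for $A-q$ and $\Gamma-q$. This bound has a uniformly bounded integral, so
\be
I=q(\tau-\tau_i)+O(1).
\ee
We defined $\tau_1$ so that $-q(\tau_1-\tau_i)=\beta\tau_1$. Hence $e^{-I}\leq Cz$ for $\tau\geq\tau_1$. Then (\ref{rb}) gives $r\leq Cz^2$ and (\ref{basic}) gives $|\xi|\leq Cz$. This proves (a), and shows that $u$ is bounded and $A,\Gamma=q+O(z)$.

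\item{The fields move to the centre of the funnel}

We substitute $\xi=z\alpha$ into (\ref{xi}) and use (a) and (\ref{lambda}). The result is a damped Duffing equation,
\be\label{duffing}
\alpha''+(2\beta+q)\alpha'+\gamma(\beta+\lambda+q)\alpha+q\alpha^3=O(\vartheta).
\ee
Equivalently,
\be\label{av}
\begin{aligned}
\alpha'&=-\gamma\alpha+v,\\
v'&=-(\beta+\lambda+q)v-q\alpha^3+O(\vartheta).
\end{aligned}
\ee
Now let $\gamma>0$ and $P=v^2+q\alpha^4/2$. Then
\be
\begin{aligned}
P'&=-2(\beta+\lambda+q)v^2-2\gamma q\alpha^4+O(\vartheta)v\\
&\leq-2\gamma P+C\vartheta\sqrt P .
\end{aligned}
\ee
Because $\vartheta$ is increasing, $\sqrt P\leq C(e^{-\gamma(\tau-\tau_1)}+\vartheta)$. The first of Eqs.~(\ref{av}), together with (a), then gives
\be\label{L1}
|u|\leq C\big[(1+\tau-\tau_1)e^{-\gamma(\tau-\tau_1)}+\vartheta\big].
\ee
So $\int_{\tau_1}^{\tau_0}(|u|+\vartheta)\,d\tau\leq C$.

\item{All solutions converge to one}

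We solve (\ref{Fr}) for $A$,
\be
A=\frac{1+s+\xi'^2-3h^2/p}{1-F/(z^2U)},
\ee
where $\xi=z\alpha$, $\xi'=z(v+\lambda\alpha)$, and $F/(z^2U)=O(z^2)$ for bounded $u$. Equations (\ref{xi}) and (\ref{h}) then form a closed system $u'=Lu+{\cal R}$. Here $L$ consists of the linear terms in (\ref{av}) together with $-q(h-p)$ and $-2qs$. It is diagonalisable, with eigenvalues $-\gamma$, $-(\beta+\lambda+q)$, $-q$ and $-2q$.

The remainder ${\cal R}$ is a smooth function of $u$, $z$ and the $e^{(\beta_J-\beta)\tau}$, and it is $O(|u|^2)$ when the latter quantities and $z$ vanish. Hence $|\partial{\cal R}/\partial u|\leq C(|u|+\vartheta)$ for bounded $u$.

Take two admissible solutions $u$ and $\tilde u$, both starting at or before $\tau_i$. Their difference $\delta u$ is bounded at $\tau_1$ and obeys
\be
|\delta u'-L\,\delta u|\leq C(|u|+|\tilde u|+\vartheta)\,|\delta u| .
\ee
The coefficient on the right is integrable by step 4, so Gronwall's inequality gives
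\be
|\delta u|\leq Ce^{-\gamma_*(\tau-\tau_1)} .
\ee
Any sequence of admissible solutions whose starting times tend to $-\infty$ is therefore Cauchy on compact intervals. All such sequences have the same limit $u_*$, which solves the equations and satisfies (\ref{main}). By (\ref{L1}), $u_*=O(\vartheta)$. If $D=0$, then $u=0$ is admissible for every $\tau_i$, so $u_*=0$. This proves (b).
\end{enumerate}

By continuous dependence on the data, the convergence carries over to any later compact portion of $u_*$, including one in which the exit terms dominate. In the limit, every classical prediction is then fixed by the potential alone.

There is no conflict with Ref.~\cite{TW}. A small displacement $\xi$ still grows as $e^{\lambda\tau}$. However, the funnel first compresses all the data into $|\xi|\lesssim z$, and then opens faster than they can spread.

\paragraph*{\textbf{A red tilt on the attractor}}

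For $D=0$ the funnel does not appear in the quadratic action about the attractor. The isocurvature modes obey
\be\label{mode}
\delta\xi''+q\,\delta\xi'+(k^2\ell^2-qm)\,\delta\xi=0,
\ee
where $\ell=|t|/a\propto e^{-(1-p)\tau}$. The vacuum solution is $e^{-q\tau/2}$ times a Hankel function of $k\ell/(1-p)$, of order $\nu=(\lambda+q/2)/(1-p)$. Thus
\be\label{tilt}
n_\chi-1=3-2\nu=\frac{2(1-\lambda)}{1-p},
\ee
which is the spectrum of Ref.~\cite{FW}. It is red for $\lambda>1$, that is for $\unl c_1.\unl c_2<-3c^2/(c^2-6)$. The exit terms change the perturbation equations only at order $\vartheta$, so (\ref{tilt}) continues to hold for modes which leave the Hubble scale early. We therefore have both a red spectrum and an attractor whenever
\be
\beta>\lambda>1,
\ee
for any $c^2>6$. Every red-tilted model of Ref.~\cite{FW} can be completed in this way.

Now suppose that $1<\beta<\lambda$ and $D=0$. With $z'=\beta z$ the system for $(u,z)$ is smooth and autonomous. By (\ref{duffing}) it has two further fixed points, at $z=s=\alpha'=0$, $h=p$ and $\alpha=\pm\alpha_0$, where
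\be
q\alpha_0^2=(\lambda-\beta)(\lambda+\beta+q).
\ee
The linearisation there is block triangular. Its eigenvalues are $\beta$ (along $z$), $-q$, $-2q$ and the two roots of
\be
x^2+(2\beta+q)x+2q\alpha_0^2=0,
\ee
which have negative real parts. Each fixed point therefore has a one-dimensional unstable manifold. This is a solution with $\xi=\pm\alpha_0z+O(z^2)$, and at small $z$ it attracts neighbouring solutions. It tracks a moving minimum, much as a flat direction does in the presence of a negative Hubble-induced mass \cite{DRT}.

These two solutions have $r\to0$ and $A\to q$ in the past, so they are admissible for all sufficiently early $\tau_i$, as is the ridge. They differ from the ridge by a finite amount in $\alpha$. This proves the last statement of the theorem. We have not treated the marginal case $\beta=\lambda$.

Perturbations about these solutions obey (\ref{mode}) with $m$ replaced by $m-3\alpha_0^2$. The corrections, including the mixing with the adiabatic mode, are $O(z)$. The tilt on large scales is then given by (\ref{tilt}) with $\lambda$ replaced by the larger root $\lambda_v$ of
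\be
\lambda_v(\lambda_v+q)=3\beta(\beta+q)-2\lambda(\lambda+q).
\ee
It is red if the right-hand side exceeds $1+q$, which holds in an open interval of $\lambda$ just above any $\beta>1$. This gives a second family of stable, red-tilted backgrounds with canonical fields.

\paragraph*{\textbf{Initial conditions beyond homogeneity}}

A generic initial state excites $\chi$ on all scales, and every long-wavelength mode is tachyonic. To see whether the funnel controls these modes too, we treat $\chi$ as a test field on the scaling background, with $\beta>\lambda$ and $D=0$. Keeping the leading term of the ridge and of the funnel, we have
\be
\xi''+q\xi'-\ell^2\nabla^2\xi-qm\xi+qz^{-2}\xi^3=0 .
\ee
Take any smooth solution in a periodic box, and let angle brackets denote the volume average. The energy ratio is now
\be
r=\big\langle\xi'^2+\ell^2|\nabla\xi|^2+\tfrac12qz^{-2}\xi^4\big\rangle,
\ee
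and we assume only that $r(\tau_i)\leq R$. Integration by parts gives
\begin{align}
r'={}&-2q\langle\xi'^2\rangle-2(1-p)\ell^2\langle|\nabla\xi|^2\rangle\nonumber\\
&-\beta qz^{-2}\langle\xi^4\rangle+2qm\langle\xi\xi'\rangle .
\end{align}
Both $1-p$ and $\beta$ exceed $q$, and $\langle\xi^2\rangle\leq\langle\xi^4\rangle^{1/2}\leq Cz\sqrt r$. Hence $r'\leq-2qr+Cz^{1/2}r^{3/4}$, and (\ref{y}) holds with $\Gamma=q$. It follows that $r$ and $\langle\xi^2\rangle$ are at most $Cz^2$ at $\tau_1$.

Next, $w=e^{-\lambda\tau}\xi$ obeys
\be
w''+(2\lambda+q)w'-\ell^2\nabla^2w+qe^{-2\gamma\tau}w^3=0 .
\ee
Each of the three terms in its energy,
\be
Q=\big\langle w'^2+\ell^2|\nabla w|^2+\tfrac12qe^{-2\gamma\tau}w^4\big\rangle,
\ee
is damped, with rates $2(2\lambda+q)$, $2(1-p)$ and $2\gamma$ respectively. So $Q'\leq-2\gamma_*Q$. At $\tau_1$ both $Q$ and $\langle w^2\rangle$ are at most $Ce^{2\gamma\tau_1}$. Integrating $\langle w'^2\rangle^{1/2}\leq\sqrt Q$ we find
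\be\label{inhom}
\langle\xi^2\rangle^{1/2}\leq Ce^{\gamma\tau_1}e^{\lambda\tau},\qquad\tau\geq\tau_1 .
\ee
This again tends to zero as $\tau_i\to-\infty$. The constant does not depend on the size of the box or on how the initial energy is shared among wavelengths.

The results so far are classical. We now estimate the effect of quantum fluctuations in the fast-roll limit, $p\to0$. These estimates are not part of the theorem.

Near the ridge $W\simeq g\chi^4/4$, with
\be
g=\frac{c^2}{4t^2z^2}\propto e^{-2(\beta-1)\tau},
\ee
and a mode leaves the Hubble scale with amplitude $\delta\alpha\simeq\sqrt g/2\pi$. The coupling grows towards the past, so perturbation theory covers only a finite interval. This is the form taken here by the finite duration found in Ref.~\cite{FW}. We must check that the interval is long enough for the funnel to act.

For $\lambda$ and $\beta$ close to one, the motion after $\tau_1$ is overdamped and (\ref{av}) reduces to $\alpha'\simeq-\gamma\alpha-\alpha^3/3$. Then $\alpha^{-2}+1/(3\gamma)\propto e^{2\gamma\tau}$, so whatever the data
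\be\label{slow}
\alpha^2\lesssim\frac{3\gamma}{e^{2\gamma(\tau-\tau_1)}-1}.
\ee
A residual $\alpha$ at Hubble exit raises $n_\chi$ by about $2\alpha^2$. The same solution shows that the final displacement is proportional to $\alpha-\alpha^3/(6\gamma)+\dots$. If this is converted linearly into a density perturbation of amplitude $\zeta\simeq4.6\times10^{-5}$, the funnel contributes
\be
|\fNL|\simeq\frac{5|\alpha|}{6\gamma}\frac{\delta\alpha}{\zeta},\qquad|\gNL|\simeq\frac{25}{54\gamma}\Big(\frac{\delta\alpha}\zeta\Big)^2 .
\ee

As an example take $\lambda=1.018$, so that $n_\chi\simeq0.964$, and $\beta=1.05$. Let the collapse start at $\tau_i=-250$ with $g=1$, so that $\tau_1\simeq-122$, and let it end at $\tau=3$. A mode which leaves the Hubble scale at $\tau=-55$ has $\delta\alpha\simeq9\times10^{-6}$ and ends with $\delta\xi\simeq3\times10^{-5}$. This is a suitable amplitude. For instance, a sudden change to kinetic domination on a line $\tau=\kappa\xi+{\rm const}$ gives $\zeta=(\frac13-p)\kappa\,\delta\xi$ at linear order.

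By (\ref{slow}) the background is still within $|\xi|\lesssim0.13$ of the ridge at the end. The shift in the tilt is at most about $0.003$, and the funnel adds $|\fNL|\lesssim0.2$ and $|\gNL|\lesssim0.6$. Without the funnel, surviving just these last 58 e-folds of $|H|$ would require the data to be tuned to one part in $10^{25}$.

\paragraph*{\textbf{Conclusions}}

We have shown that two canonical fields with exponential potentials can generate a red spectrum during an ekpyrotic collapse without finely tuned initial conditions. A quartic funnel which opens faster than the tachyonic mode grows drives all admissible homogeneous data to one trajectory, at the explicit rate (\ref{main}). For a test field it does the same for inhomogeneous data, Eq.~(\ref{inhom}).

Unlike the stabilising mass of Ref.~\cite{BKO2}, the funnel needs no decay products and is never switched off, and it leaves the linear spectrum unchanged on all scales. Unlike the kinetically coupled models \cite{Li,LIS}, the field space is flat and the attractor has no free modulus.

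The mechanism has costs. The funnel must be centred on the ridge, which a reflection symmetry can ensure. It must also have no constant or quadratic part, and we have not identified a symmetry which protects this against radiative corrections. Roughly the first half of the collapse is spent damping the initial oscillations, so our example needs about 250 e-folds of $|H|$. Weak coupling then keeps $\beta$ close to one.

We have not calculated the non-Gaussianity produced by the conversion to density perturbations, which depends on the exit \cite{KMVW,LS}. Nor have we treated the back-reaction of large inhomogeneities or the bounce. The theorem does allow for a general class of exit terms, so their predictions can now be calculated on a single trajectory selected by the dynamics.

\begin{thebibliography}{99}
\bibitem{Planck6} Planck Collaboration, arXiv:1807.06209.
\bibitem{Planck9} Planck Collaboration, arXiv:1905.05697.
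\bibitem{KOST} J.~Khoury, B.~A.~Ovrut, P.~J.~Steinhardt and N.~Turok, hep-th/0103239.
\bibitem{Erickson} J.~K.~Erickson, D.~H.~Wesley, P.~J.~Steinhardt and N.~Turok, hep-th/0312009.
\bibitem{Beyer} F.~Beyer, D.~Garfinkle, J.~Isenberg and T.~A.~Oliynyk, arXiv:2604.00297.
\bibitem{Lyth} D.~H.~Lyth, hep-ph/0106153.
\bibitem{Finelli} F.~Finelli, hep-th/0206112.
\bibitem{LMTS} J.-L.~Lehners, P.~McFadden, N.~Turok and P.~J.~Steinhardt, hep-th/0702153.
\bibitem{BKO1} E.~I.~Buchbinder, J.~Khoury and B.~A.~Ovrut, hep-th/0702154.
\bibitem{CS} P.~Creminelli and L.~Senatore, hep-th/0702165.
\bibitem{KW} K.~Koyama and D.~Wands, hep-th/0703040.
\bibitem{BKO2} E.~I.~Buchbinder, J.~Khoury and B.~A.~Ovrut, arXiv:0706.3903.
\bibitem{FW} J.~Fonseca and D.~Wands, \emph{Tilted Ekpyrosis}, Phys.\ Rev.\ D {\bf 84}, 101303 (2011).
\bibitem{TW} A.~J.~Tolley and D.~H.~Wesley, hep-th/0703101.
\bibitem{Qiu} T.~Qiu, X.~Gao and E.~N.~Saridakis, arXiv:1303.2372.
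\bibitem{Li} M.~Li, arXiv:1306.0191.
\bibitem{FLM} A.~Fertig, J.-L.~Lehners and E.~Mallwitz, arXiv:1310.8133.
\bibitem{ILS} A.~Ijjas, J.-L.~Lehners and P.~J.~Steinhardt, arXiv:1404.1265.
\bibitem{LIS} A.~M.~Levy, A.~Ijjas and P.~J.~Steinhardt, arXiv:1506.01011.
\bibitem{IPSG} A.~Ijjas, F.~Pretorius, P.~J.~Steinhardt and D.~Garfinkle, arXiv:2109.09768.
\bibitem{KS} J.~Khoury and P.~J.~Steinhardt, arXiv:0910.2230.
\bibitem{BSZ} D.~Baumann, L.~Senatore and M.~Zaldarriaga, arXiv:1101.3320.
\bibitem{Rubakov} V.~A.~Rubakov, arXiv:0906.3693.
\bibitem{OR} M.~Osipov and V.~Rubakov, arXiv:1007.3417.
\bibitem{HK} K.~Hinterbichler and J.~Khoury, arXiv:1106.1428.
\bibitem{DRT} M.~Dine, L.~Randall and S.~Thomas, hep-ph/9507453.
\bibitem{KMVW} K.~Koyama, S.~Mizuno, F.~Vernizzi and D.~Wands, arXiv:0708.4321.
\bibitem{LS} J.-L.~Lehners and P.~J.~Steinhardt, arXiv:1304.3122.
\end{thebibliography}

\end{document}
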